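\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\Gg{{\rm G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The classification of rank two Fano bundles]{The classification of rank two Fano bundles: a short proof and a missing case}
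\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz, Occhetta and Sol\'a Conde listed the indecomposable rank two Fano bundles on Fano manifolds with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$. We show that their theorem is false as stated, since the list omits a bundle on the adjoint variety of $\Gg_2$, and we give a short proof that it holds once this case is added. The proof only requires $b_2(X)=b_4(X)=1$. It rests on reading the unique quadratic relation between divisors on the projectivized bundle from each of its two contractions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Indecomposable vector bundles of rank two are hard to find on Fano manifolds of large dimension. They become tractable if one asks that they be \emph{Fano bundles}, that is, that the projectivization $\P(\cE)$ be a Fano manifold, because $\P(\cE)$ then has a second elementary contraction. On projective spaces and quadrics they were determined in a series of works ending with \cite{APW}. Building on their paper \cite{MOS1}, Mu\~noz, Occhetta and Sol\'a Conde stated a classification on all Fano manifolds with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$ in \cite[Theorem~1.1]{MOS2}.

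Our aim is to give a simpler proof of that classification. It cannot be proved exactly as stated, because Example \ref{ex:new} below is a counterexample. We prove the following theorem. Its hypothesis is slightly weaker than that of \cite{MOS2}, and its list is that of \cite{MOS2}, with the same labels, together with the new item (C7).

\begin{thm}\label{thm:main}
Let $\cE$ be an indecomposable Fano bundle of rank two on a Fano manifold $X$ with $b_2(X)=b_4(X)=1$. Then some twist of $\cE$ is isomorphic to $\psi^*\cQ$, where $\cQ$ is the universal quotient bundle and $\psi:X\to\G(1,N)$ is a finite map of one of the following two kinds.
\begin{itemize}
\item An embedding:
\begin{itemize}
\item[(P1)] $\P^2\cong\G(1,2)$;
\item[(P2)] $Q^3\cong L\G(1,3)\subset\G(1,3)$;
\item[(P3)] $\P^3\cong\G(1,4)_{Q^3}$;
\item[(P4)] $Q^5\cong\G(1,13)_{K(\Gg_2)}$;
\item[(P5)] $K(\Gg_2)\cong F\G(1,6)\subset\G(1,6)$;
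\item[(D1)] $\P^2\subset\G(1,4)_{Q^3}$, the lines of $Q^3$ incident to a given line;
\item[(D2)] $v_2(\P^2)\subset\G(1,3)$, the secants of a twisted cubic;
\item[(D3)] $V_5^3\subset\G(1,4)$, the trisecants of a Veronese surface projected isomorphically to $\P^4$;
\item[(C6)] $V_4^3\subset\G(1,3)$, a smooth quadric section;
\item[(C7)] $K(\Gg_2)\cong\G(1,12)_M$, where $M\subset\P^{12}$ is a smooth hyperplane section of the Lagrangian Grassmannian $L\G(2,5)$.
\end{itemize}
\item A finite covering of one of the manifolds $X_1$ in {\rm (P1)--(P5)}:
\begin{itemize}
\item[(C1)] the map $\P^2\to X_1=\P^2$ defined by a net of conics without base points;
\item[(C2--5)] for $X_1=Q^3,\P^3,Q^5,K(\Gg_2)$ respectively, the projection from the vertex of a quadric section $X$ of the cone over the minimal embedding of $X_1$.
\end{itemize}
\end{itemize}
\end{thm}

The proof constructs $\psi$ from the second contraction of $\P(\cE)$ (see Notation \ref{notn:psi}), so \cite[Corollary~1.2]{MOS2} remains true:

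\begin{cor}
In Theorem \ref{thm:main}, $\Nef(\P(\cE))$ is the pull-back of $\Nef(\P(\cQ))$.
\end{cor}

The variety in (C7) is known. Kuznetsov described the lines on $M$ in \cite[Section~6]{Ku}, and the corresponding model of $K(\Gg_2)$ also appears in \cite[Section~3]{Fr}. We know of no earlier mention of the fact that it contradicts the classification.

We keep the framework of \cite{MOS1,MOS2}: the division into three types according to the second contraction, the angle attached to the Chern roots of $\cE$, and the map from $X$ to a variety of lines. The case of two $\P^1$-fibrations is due to \cite{MOS1}, and was extended by Watanabe \cite{Wa}. Other borrowed arguments are credited where they occur. No result of these papers is assumed.

The simplifications concern the other two types. For a blow-up, the quadratic relation displays the class of the center and the first Chern class of its normal bundle, and their integrality quickly gives $\dim X\leq 3$. For a conic bundle, it displays the Chern classes of the ambient $\P^2$-bundle. The top Chern character of $\P(\cE)$ then bounds the invariants, and the delicate cases are identified by linear algebra. This dispenses with several tools of the original proof: the characterizations of stable bundles by their Chern classes, Lazarsfeld's theorem on branched coverings, De Poi's classification of congruences of lines, Grothendieck--Riemann--Roch, the Schwarzenberger conditions, and the Mori theory of the $\P^2$-bundle.

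Section \ref{sec:setup} establishes the quadratic relation and treats (P1)--(P5). Section \ref{sec:ex} contains the counterexample. Sections \ref{sec:div} and \ref{sec:conic} deal with blow-ups and conic bundles.

\subsection{Notation and quoted results}\label{ssec:notn}
We work over $\C$, and projective bundles parametrize quotients. Identities between cycles are meant in rational cohomology. We write $Q^k$ for the smooth quadric of dimension $k$, $V_d^3$ for a del Pezzo threefold of degree $d$, and $\G(1,N)_M$ for the variety of lines on $M\subset\P^N$. The $k$-dimensional linear subspaces of $\P^{2r-1}$ that are isotropic for a symplectic form are parametrized by $L\G(k,2r-1)$. The adjoint variety $K(\Gg_2)\subset\P^{13}$ has dimension $5$, index $3$ and degree $18$. Its model $F\G(1,6)$ is recalled in Example \ref{ex:new}.

The complete flag manifolds of types ${\rm A}_2$, ${\rm B}_2$, $\Gg_2$ are $\P^1$-bundles over both members of the pairs $(\P^2,\P^2)$, $(\P^3,Q^3)$, $(Q^5,K(\Gg_2))$. The fibers of either projection map to lines in the other base, and this defines the embeddings (P1)--(P5). In this way one obtains all the lines of $\P^2$, $Q^3$ and $K(\Gg_2)$. Similarly, the lines of the sixfold $L\G(2,5)\subset\P^{13}$ are the pencils $\{\Lambda: U\subset\Lambda\subset U^\perp\}$ with $U\in L\G(1,5)$. See \cite[Theorem~4.3]{LM}.

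Besides textbook facts on Fano manifolds, Mori theory and rational curves, we use the following results.
\begin{itemize}
\item[(F1)] (Bogomolov, see \cite{HL}) A slope semistable bundle of rank two on a polarized manifold $(X,H_X)$ of dimension $n$ has $(c_1^2-4c_2)H_X^{n-2}\leq0$.
\item[(F2)] (Ando, Wi\'sniewski \cite[Theorem~1.2]{Wi}) An elementary Mori contraction of a projective manifold with fibers of dimension at most one has smooth target. It is a conic bundle or the blow-up of a smooth subvariety of codimension two.
\item[(F3)] (Kobayashi--Ochiai, Iskovskikh, see \cite[Chapter~3]{IP}) A Fano $k$-fold has index at most $k+1$. If the index is $k+1$ it is $\P^k$, and if it is $k$ it is $Q^k$. A Fano threefold of Picard number one and index two has degree at most $5$.
\item[(F4)] (Mukai \cite{Mu}, see \cite{BKM}) A Fano fivefold of Picard number one and index three has even degree at most $22$. If the degree is $18$ it is $K(\Gg_2)$, and if it is $16$ it is a hyperplane section of $L\G(2,5)$.
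\item[(F5)] (Barth--Larsen, see \cite[Theorem~3.2.1]{La}) If $T\subset\P^N$ is a smooth subvariety of codimension $c$, then $\pi_k(\P^N,T)=0$ for $k\leq N-2c+1$.
\end{itemize}

\section{Setup and the quadratic relation}\label{sec:setup}

\begin{ass}\label{ass}
$\cE$ is an indecomposable Fano bundle of rank two on a Fano manifold $X$ of dimension $n$ with $b_2(X)=b_4(X)=1$. In particular $n\geq2$.
\end{ass}

Let $H_X$ be the ample generator of $\Pic(X)$, and write $-K_X=iH_X$. Let $\pi:Y=\P(\cE)\to X$ be the projection and $f$ a fiber, and set $H=\pi^*H_X$, $K=K_Y-\pi^*K_X$. Since $b_4(X)=1$, we have $c_1(\cE)^2-4c_2(\cE)=\Delta H_X^2$ with $\Delta\in\Q$. The Chern--Wu relation is then
$$K^2=\Delta H^2.$$
The second elementary contraction $\pi':Y\to X'$ is defined by a semiample $\Q$-divisor $D=-K+\tau H$. From $D^2H^{n-1}=4\tau H_X^n$ we get $\tau\geq0$.

\begin{lem}\label{lem:fibers}
We have $\Delta<\tau^2$ and $\tau>0$, and the fibers of $\pi'$ have dimension at most one.
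\end{lem}

\begin{proof}
By Kodaira vanishing, $H^1(X,\cO_X(k))=0$ for all $k$. Hence $\cE$ is not an extension of line bundles, that is, $\pi$ has no section. Suppose that $\Delta\geq\tau^2$.

If $\Delta>0$, then (F1) gives, after a twist, an exact sequence
$$0\to\cO_X\to\cE\to\cI_Z(-k)\to0,\qquad k>0,$$
where $Z$ is empty or of codimension two and $4[Z]=(k^2-\Delta)H_X^2$. The sequence lifts a curve $C\subset X\setminus Z$ to a curve of $D$-degree $(\tau-k)H_X\cdot C$. Thus $k^2\leq\tau^2\leq\Delta$, so $Z$ is empty and $\pi$ has a section.

If $\Delta=\tau=0$, then $D^2=0$, so $X'$ is a curve. A general fiber $G$ of $\pi'$ is finite over $X$, with numerically trivial ramification divisor $K_{|G}$. As $X$ is simply connected, $G$ is a section.

Therefore $\Delta<\tau^2$. If $\tau=0$, the square $\Delta H^2$ of the nef class $D$ has negative degree, which is absurd. Finally, on a surface $S$ contracted by $\pi'$ to a point we would have $K\equiv\tau H$ and $H^2\cdot S>0$, forcing $\Delta=\tau^2$.
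\end{proof}

By (F2), $X'$ is smooth and $(X,\cE)$ has one of three \emph{types}:
\begin{itemize}
\item[(P)] $\pi'$ is a smooth $\P^1$-fibration;
\item[(D)] $\pi'$ is the blow-up of a smooth subvariety $T$ of codimension two, with exceptional divisor $E$;
\item[(C)] $\pi'$ is a conic bundle with singular fibers.
\end{itemize}
Let $f'$ be, respectively, a fiber, a one-dimensional fiber, or a line in a singular fiber. Then $\lambda:=-K_Y\cdot f'$ is $2$ in type (P) and $1$ otherwise. The manifold $X'$ is uniruled of Picard number one, hence Fano. Define $H_{X'},i',H',K'$ for $\pi'$ as we did for $\pi$, and set
$$\mu=H\cdot f',\quad\mu'=H'\cdot f,\quad\nu=K\cdot f'=i\mu-\lambda,\quad\nu'=K'\cdot f=i'\mu'-2,\quad m=\nu\nu'.$$
Note that $\nu=\mu\tau>0$. Comparing degrees on $f$ and $f'$, we obtain
\begin{equation}\label{eq:lin}
2H'=\mu'(-K+\tau H),\qquad \lambda H=\mu\Big(-K'+\frac{\nu'}{\mu'}H'\Big).
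\end{equation}
Write $\Pic(Y)\cdot f'=e\Z$ with $e>0$, so that $e$ divides $\lambda$. The kernels of the degrees on $f$ and $f'$ are $\Z H$ and $\Z H'$. Hence the index of $\Z H+\Z H'$ in $\Pic(Y)$ equals both $\mu'$ and $\mu/e$. In particular $\mu=\mu'$ in types (D) and (C).

By (\ref{eq:lin}), the Chern--Wu relation becomes
\begin{equation}\label{eq:quad}
H'^2-aHH'+bH^2=0,\qquad a=\mu'\tau=\frac{\nu}{e}>0,\quad b=\frac{\mu'^2(\tau^2-\Delta)}{4}>0.
\end{equation}
Since $H^2$ and $HH'$ are linearly independent, \emph{every quadratic relation between divisors on $Y$ is a multiple of} (\ref{eq:quad}). We put $\kappa=a^2/b\in\Q$ and $u_k=H'^kH^{n+1-k}$.

\begin{lem}\label{lem:angle}
The roots $z,\bar z$ of $t^2-at+b$ are not real. If $\theta\in(0,\pi/2)$ is the argument of $z$, then $\kappa=4\cos^2\theta$ and
\begin{equation}\label{eq:u}
u_k=u_1\,b^{(k-1)/2}\,\frac{\sin k\theta}{\sin\theta},\qquad 0\leq k\leq n+1.
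\end{equation}
In types {\rm (P)} and {\rm (C)} we have $(n+1)\theta=\pi$. In type {\rm (D)} we have $(n+1)\theta<\pi$ and $m\geq2$.
\end{lem}

\begin{proof}
In type (D) we have $K'=E$, so $\nu'H'=H+\mu E$ and $\nu'>0$. If $m=1$, then $\mu EH'=H'^2-HH'=-bH^2$, which is impossible because $H'$ is nef. Thus $m\geq2$. Note also that $2\mu E=-\mu\nu'K+(m-2)H$ and $ED^n=0$. In the other types $D^{n+1}=0$. So in every case
$$(-K+\rho H)(-K+\tau H)^n=0\quad\mbox{for some }\rho\geq0.$$
If $\Delta\geq0$, all the terms in the expansion of this product are nonnegative, and $\tau^n(-K)H^n$ is positive. Hence $a^2-4b=\mu'^2\Delta<0$.

Formula (\ref{eq:u}) solves the recursion $u_{k+1}=au_k-bu_{k-1}$, $u_0=0$. All the $u_k$ are nonnegative, $u_1$ is positive, and the first multiple of $\theta$ exceeding $\pi$ has negative sine. Thus $(n+1)\theta\leq\pi$, with equality exactly when $H'^{n+1}=0$.
\end{proof}

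\begin{rem}\label{rem:niven}
If $\theta/\pi$ is rational, then $\kappa=2+2\cos2\theta$ is a rational algebraic integer, hence an integer. If $\kappa$ is an integer, then $\kappa=1,2,3$ and $\theta=\pi/3,\pi/4,\pi/6$ respectively. In types (P) and (C) we therefore have $(n,\kappa)=(2,1)$, $(3,2)$ or $(5,3)$.
\end{rem}

We will show that $\mu=1$, and hence $\mu'=1$, in each type.

\begin{notn}\label{notn:psi}
When $\mu=1$ we replace $\cE$ by its twist $\pi_*\cO_Y(H')$. This bundle is nef, and by (\ref{eq:quad}) it has $c_1=\nu H_X$ and $c_2=bH_X^2$. If $H_{X'}$ embeds $X'$ in $\P^N$, then $\pi'$ maps the fibers of $\pi$ isomorphically onto lines. We get a morphism $\psi:X\to\G(1,N)_{X'}$ with $\psi^*\cQ=\cE$, and $Y$ is the pull-back of the universal line. Since $\nu>0$, $\psi$ is finite.
\end{notn}

In types (P) and (C) with $\mu=1$, a general fiber of $\pi'$ has $H$-degree $2/\lambda$. For $n=5$ we have $b=\nu^2/3$ and $u_5=b^2u_1$, that is,
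\begin{equation}\label{eq:deg}
18\,H_{X'}^5=\lambda\nu^4H_X^5.
\end{equation}

\begin{lem}\label{lem:cover}
Let $(X,\cE)$ be of type {\rm (P)} or {\rm (C)}, with $\mu=1$ and $(\nu,\nu')=(\kappa,1)$. For $n=2,3,5$ respectively, $X'$ is $\P^2,Q^3,K(\Gg_2)$, and $\psi$ is a covering of degree $2/\lambda$ of its variety of lines $X_1=\P^2,\P^3,Q^5$. Moreover $\psi^*H_{X_1}=H_X$.
\end{lem}

\begin{proof}
We have $i'=3$, and for $n=5$ equation (\ref{eq:deg}) shows that $9$ divides $H_{X'}^5$. So (F3) and (F4) determine $X'$. In each case $\det\cQ_{|X_1}=\kappa H_{X_1}$, whence $\psi^*H_{X_1}=H_X$. The degree of $\psi$ is that of $Y\to\P(\cQ_{|X_1})$. Over a general point of $X'$, this map sends a curve of $H$-degree $2/\lambda$ onto a curve of $H_{X_1}$-degree one.
\end{proof}

\begin{prop}\label{prop:P}
A pair of type {\rm (P)} is one of {\rm (P1)--(P5)}.
\end{prop}

\begin{proof}
The relative canonical class of a ruled surface has square zero, so $\pi'_*K'^2=0$. By (\ref{eq:lin}), $\pi'_*H^2=e\mu\nu'H_{X'}$, while $\pi'_*(HH')=\mu H_{X'}$. Applying $\pi'_*$ to (\ref{eq:quad}) gives $a=be\nu'$, that is, $\nu\nu'=\kappa$ (compare \cite[Section~3]{Wa}). Thus $(\nu,\nu')$ is $(\kappa,1)$ or $(1,\kappa)$.

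We claim that $\mu=1$. If $n=2$, then $X=\P^2$ and $3\mu-2=1$. Otherwise $\mu'$ divides the coprime numbers $\nu+2$ and $\nu'+2$, so $\mu'=1$ and $\mu=e$. If $e=2$, then $\nu$ is even, so $n=3$, $\nu'=1$ and $X'=Q^3$. But $Q^3$ is rational, hence has trivial Brauer group. So $\pi'$ is the projectivization of a vector bundle, contradicting $e=2$.

If $(\nu,\nu')=(\kappa,1)$, Lemma \ref{lem:cover} gives (P1), (P3) or (P4). In the other case $X'$ is $\P^3$ or $Q^5$ by (F3), and $Y=\P(\pi'_*\cO_Y(H))$. This bundle is indecomposable, since its Chern--Wu relation is a multiple of (\ref{eq:quad}) and so has no real linear factor. Exchanging $\pi$ and $\pi'$, we find that $Y$ is a flag manifold and $(X,\cE)$ is (P2) or (P5).
\end{proof}

\section{An example}\label{sec:ex}

All the cases of Theorem \ref{thm:main} other than (C7) are constructed in \cite[Section~3]{MOS2}. Here is the remaining one.

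\begin{ex}\label{ex:new}\textbf{A second Fano bundle on $K(\Gg_2)$}.
Let $V$ have basis $v_0,\dots,v_6$ and dual basis $x_0,\dots,x_6$. Set
$$\omega=x_1\wedge x_4+x_2\wedge x_5+x_3\wedge x_6,\qquad
\phi=x_0\wedge\omega+x_1\wedge x_2\wedge x_3+x_4\wedge x_5\wedge x_6.$$
The $3$-form $\phi$ is general, and $X=K(\Gg_2)$ is the variety $F\G(1,6)$ of two-dimensional subspaces $U\subset V$ with $\phi(U,U,\cdot)=0$ (see \cite{Mu,BKM}). It has $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$. Its tautological subbundle $\cU$ is dual to the bundle (P5), so $c_1(\cU)=-H_X$ and $c_2(\cU)=H_X^2/3$.

The form $\omega=\phi(v_0,\cdot,\cdot)$ is symplectic on $W=V/\C v_0$. No $U\in X$ contains $v_0$, for otherwise $U/\C v_0$ would lie in the kernel of $\omega$. Moreover $\omega(U,U)=0$. Hence $\cU$ is an isotropic subbundle of $W\otimes\cO_X$, and
$$\cN:=\cU^\perp/\cU$$
is a vector bundle of rank two with trivial determinant.

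The wedge product makes $\cN(-1)=\cN\otimes\bigwedge^2\cU$ a subbundle of $\bigwedge^3W\otimes\cO_X$, so its dual $\cE=\cN(1)$ is globally generated. If $L$ is the tautological class of $\P(\cE)$, then $-K_{\P(\cE)}=2L+H$, because $c_1(\cE)=2H_X$ and $X$ has index three. This class is ample, so \emph{$\cE$ is a Fano bundle}.

From $c(\cN)c(\cU)c(\cU^\vee)=1$ we get $c_2(\cN)=H_X^2-2c_2(\cU)=H_X^2/3$. On the other hand $\cO_X(k)\oplus\cO_X(-k)$ has $c_2=-k^2H_X^2$. So \emph{$\cE$ is indecomposable}.

The only bundle on $K(\Gg_2)$ in \cite[Theorem~1.1]{MOS2} is (P5), all of whose twists have odd first Chern class. Thus $\cE$ is a counterexample to that statement. By Theorem \ref{thm:main} it is of type (C7).
\end{ex}

\begin{rem}
This case is discarded in \cite[Lemma~5.6]{MOS2}. There a $\P^2$-bundle $P$ over $X'$ is shown to be the blow-up of a sevenfold $Z$ along $X$, and a contradiction is derived from the assertion $H^4(Z,\Z)\cong\Z$. However, $3=b_4(P)=b_4(Z)+b_2(X)$, so $b_4(Z)=2$.
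\end{rem}

\section{Fano bundles whose second contraction is a blow-up}\label{sec:div}

In this section $(X,\cE)$ is of type (D). Thus $a=\nu$ and $H=\nu'H'-\mu E$. The equality $EH'^n=0$ says that $u_n=\nu'u_{n+1}$. By (\ref{eq:u}) and $\nu=2\sqrt b\cos\theta$, this means $2\cos\theta\sin n\theta=m\sin(n+1)\theta$, or
\begin{equation}\label{eq:sine}
\sin(n-1)\theta=(m-1)\sin(n+1)\theta.
\end{equation}

\begin{notn}
Since $2=b_4(Y)=b_4(X')+b_2(T)$, both summands equal one. We may therefore write $c_1(N_{T/X'})=sH_{X'|T}$ and $[T]=gH_{X'}^2$, with $s,g\in\Q$.
\end{notn}

The formula for $\pi'^*[T]$ on a blow-up reads
\begin{equation}\label{eq:blow}
E^2=sEH'-gH'^2.
\end{equation}
Both terms on the right are integral classes: the first is the push-forward from $E$ of the pull-back of $c_1(N_{T/X'})$, and the second is $\pi'^*[T]$. By (\ref{eq:quad}), $\pi_*H'^2=\mu\nu H_X$ and $\pi_*(EH')=(m-1)H_X$. Hence
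\begin{equation}\label{eq:int}
(m-1)s\in\Z,\qquad\mu\nu g\in\Z.
\end{equation}

\begin{prop}\label{prop:muD}
In type {\rm (D)} we have $\mu=1$ and
\begin{equation}\label{eq:sg}
s=2\nu'-\frac{\kappa}{\nu},\qquad g=\nu'^2-\frac{(m-1)\kappa}{\nu^2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that a prime $p$ divides $\mu$. Modulo $p$ we have $\nu\equiv-1$, $\nu'\equiv-2$ and $m-1\equiv1$. By (\ref{eq:int}), $\mu s$ and $\mu^2g$ lie in $p\Z_{(p)}$. The numbers $w_k=(\mu E)^kH'^{n+1-k}/H'^{n+1}$ satisfy
$$w_0=1,\qquad w_1=0,\qquad w_{k+2}=\mu s\,w_{k+1}-\mu^2g\,w_k,$$
so $w_k\in p\Z_{(p)}$ for $k\geq1$. Expanding $0=H^{n+1}=(\nu'H'-\mu E)^{n+1}$, we see that $p$ divides $\nu'$. Then $p$ divides the primitive class $H$, a contradiction.

For (\ref{eq:sg}), substitute $H=\nu'H'-E$ in (\ref{eq:quad}) and compare with (\ref{eq:blow}).
\end{proof}

The top Chern class in the next proof is used in a special case in \cite[Proposition~4.8]{MOS2}.

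\begin{lem}
In type {\rm (D)} we have $n\leq3$.
\end{lem}

\begin{proof}
Assume $n\geq4$. We claim that some $\gamma\in H_2(T,\Z)$ has $H_{X'}\cdot\gamma=1$. If $X'=\P^{n+1}$, then $\pi_2(T)\to\pi_2(\P^{n+1})$ is onto by (F5), and the claim follows. Otherwise $\nu'+1=i'-1\leq n$ by (F3). The divisor $E=\nu'H'-H$ is given by a section of $(S^{\nu'}\cE)(-1)$, whose top Chern class is
$$\prod_{j=0}^{\nu'}\big(jz+(\nu'-j)\bar z-1\big)\cdot H_X^{\nu'+1}.$$
Each factor has real part $m/2-1$. If $m=2$, then (\ref{eq:sine}) gives $\theta=\pi/(2n)\leq\pi/8$, against Remark \ref{rem:niven}. So the top Chern class is nonzero, and the section vanishes somewhere. This means that $E$ contains a fiber of $\pi$, whose image in $T$ provides $\gamma$.

Now $s=c_1(N_{T/X'})\cdot\gamma$ is an integer, and so is $\kappa$ by (\ref{eq:sg}). Since $(n+1)\theta<\pi$, Remark \ref{rem:niven} forces $\kappa=3$, $\theta=\pi/6$ and $n=4$. Then $m=3$ by (\ref{eq:sine}). If $(\nu,\nu')=(3,1)$, then $X=Q^4$, which has $b_4=2$. If $(\nu,\nu')=(1,3)$, then $X'=Q^5$ and $s=g=3$. By adjunction $T$ is a Fano threefold of Picard number one, index two and degree six, contradicting (F3).
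\end{proof}

\begin{prop}\label{prop:D}
A pair of type {\rm (D)} is one of {\rm (D1)--(D3)}.
\end{prop}

\begin{proof}
Let $n=2$. Then $X=\P^2$ and $\nu=2$, and (\ref{eq:sine}) reads $(m-1)(\kappa-1)=1$. By (F3), $\nu'$ is $1$ or $2$. If $\nu'=1$, then $X'=Q^3$ and $g=1/2$, so $T$ is a line. If $\nu'=2$, then $X'=\P^3$, $g=3$ and $s=10/3$. Thus $\deg K_T=-2$ and $T$ is a twisted cubic.

Let $n=3$. Now (\ref{eq:sine}) reads $(m-1)(\kappa-2)=1$. By (\ref{eq:int}) and (\ref{eq:sg}), $\nu$ divides $(m-1)\kappa=2m-1$, so $\nu=1$ and $i'=m+2\geq4$. As $b_4(X')=1$, (F3) gives $X'=\P^4$. Hence $m=3$, $\kappa=5/2$, $s=7/2$ and $g=4$. So $T$ is a surface of degree four with $b_2=1$ and $-K_T\equiv\frac32H_{X'|T}$. That is, $T$ is $\P^2$, embedded in $\P^4$ by conics. From $3=u_3=(1-b)u_1$ and $b=2/5$ we get $H_X^3=5$. As $i=2$, we have $X=V_5^3$.

It remains to describe $\psi$. When $T$ is a line, $\psi:\P^2\to\G(1,4)_{Q^3}=\P^3$ pulls $\det\cQ=\cO(2)$ back to $\cO(2)$, so it is a linear embedding. Since $E\cdot f=1$, its image is the plane of lines meeting $T$. This is (D1).

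In the other two cases $T$ contains no line. If $\psi$ were constant on a subscheme of length two, $\pi'$ would fail to be an isomorphism over every point of the corresponding line, which would then lie in $T$. So $\psi$ is an embedding. The lines it parametrizes are $\nu'$-secant to $T$, because $E\cdot f=\nu'$. Conversely, $H=\nu'H'-E$ has nonpositive degree on the strict transform of a $\nu'$-secant line, which is therefore a fiber of $\pi$. We obtain (D2) and (D3).
\end{proof}

\section{Fano bundles whose second contraction is a conic bundle}\label{sec:conic}

In this section $(X,\cE)$ is of type (C). Again $a=\nu$ and $\mu=\mu'$.

\begin{notn}
The conic bundle $Y$ is a divisor in $P=\P(\cW)$, where $\cW=\pi'_*\cO_Y(-K')$ has rank three. The tautological class $\xi$ restricts to $-K'$. We keep the name $H'$ for the pull-back of $H_{X'}$ to $P$, and write $c_1(\cW)=-\delta H_{X'}$. By adjunction $Y\sim2\xi+\delta H'$. The discriminant is a nonzero section of $(\det\cW)^2(3\delta)=\cO_{X'}(\delta)$ which vanishes somewhere, so $\delta>0$. Set
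$$B=\tfrac12[Y]=\xi+\tfrac{\delta}{2}H',\qquad\eps=\tfrac{\mu\delta}{2}-\nu'.$$
By (\ref{eq:lin}), $\mu B=H+\eps H'$ on $Y$.
\end{notn}

\begin{lem}\label{lem:chern}
Let $A=2B-\frac\delta2H'$. Then $A^2$ is a multiple of $H'^2$ on $Y$, and
\begin{equation}\label{eq:chern}
c(T_{P/X'})_{|Y}=(1+B)(1+A).
\end{equation}
Moreover
\begin{equation}\label{eq:eps}
\nu\eps=m-\kappa,\qquad\mu\nu\delta=4m-2\kappa.
\end{equation}
\end{lem}

\begin{proof}
Substituting $H=\mu B-\eps H'$ in (\ref{eq:quad}), we get on $Y$ a relation
$$B^2-pBH'+rH'^2=0,\qquad p,r\in\Q,\quad\mu p=2\eps+\kappa/\nu.$$
Since $[Y]=2B$, its push-forward to $P$ gives $B^3-pB^2H'+rBH'^2=0$.

Let $\beta_1,\beta_2,\beta_3$ be the Chern roots of $\cW$, each increased by $\frac\delta2H'$. Their sum is $\frac\delta2H'$, and on $P$ we have $\prod(B-\beta_j)=0$ and $c(T_{P/X'})=\prod(1+B-\beta_j)$. As $1,B,B^2$ is a basis of $H^*(P,\Q)$ over $H^*(X',\Q)$, the two monic cubic relations have the same coefficients:
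$$\textstyle\prod(t-\beta_j)=t\,(t^2-ptH'+rH'^2).$$
In particular $p=\delta/2$. So $\eps+\nu'=2\eps+\kappa/\nu$, which yields (\ref{eq:eps}). Setting $t=1+B$ and restricting to $Y$ yields (\ref{eq:chern}). Finally, $A^2=(p^2-4r)H'^2$ on $Y$.
\end{proof}

\subsection{The numerical invariants}
The second identity in (\ref{eq:eps}), and its use in the next lemma, correspond to \cite[Proposition~5.3]{MOS2}.

\begin{lem}
In type {\rm (C)} we have $\mu=1$.
\end{lem}

\begin{proof}
The class $H=-\mu K_Y-2H'$ is primitive, so $\mu$ is odd. Since $m\equiv2$ modulo $\mu$, (\ref{eq:eps}) shows that $\mu$ divides $8-2\kappa$. This settles $\kappa=2,3$. If $\kappa=1$, then $X=\P^2$, and $\nu=3\mu-1$ divides $2$ by (\ref{eq:eps}).
\end{proof}

\begin{prop}\label{prop:inv}
If $n=3$ or $5$, then either $(\nu,\nu')\in\{(\kappa,1),(1,\kappa)\}$, or $n=5$ and $(\nu,\nu')=(2,1)$.
\end{prop}

\begin{proof}
We compute $(n+1)!\,\ch_{n+1}(T_Y)$ from both contractions, using that $n+1$ is even and that $T_X$ and $T_{X'}$ contribute nothing in this degree. From $\pi$ we get $K^{n+1}=\Delta^{(n+1)/2}H^{n+1}=0$. From $Y\subset P$ and (\ref{eq:chern}) we get
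$$A^{n+1}+B^{n+1}-(2B)^{n+1},$$
where $A^{n+1}$ is a multiple of $H'^{n+1}=0$. Thus $(H+\eps H')^{n+1}=0$ on $Y$. Since $H+\eps H'$ is ample for $\eps>0$, we have $\eps\leq0$. Together with $\delta>0$ and (\ref{eq:eps}), this gives
$$\kappa/2<\nu\nu'\leq\kappa.$$

It remains to exclude $n=5$, $(\nu,\nu')=(1,2)$, where $\eps=-1$ and $\delta=2$. We adapt the end of the proof of \cite[Lemma~5.5]{MOS2}. The locus $R\subset Y$ where $\pi'$ is not smooth is the zero scheme of $(T_{P/X'})_{|Y}\to N_{Y/P}$. It contains no prime divisor $G$. Indeed, $G$ would not dominate $X'$, so $G\cdot f'=0$ and $G=\pi'^*G'$ for a prime divisor $G'$. Generic smoothness of $G\to G'$ would then make $\pi'$ smooth at a general point of $G$. So $R$ has pure codimension two, and by (\ref{eq:chern}) and (\ref{eq:quad})
$$[R]=(2B-B)(2B-A)=(H-H')H'=bH^2.$$
Hence $R\cdot H^{n-1}=0$, and $\pi(R)$ has codimension at least two in $X$.

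The singular conics sweep out a divisor in $|2H'|$, which dominates $X$. So $X$ is covered by rational curves of $H_X$-degree one. Some of them are free, and a general deformation $\ell$ of a free one avoids $\pi(R)$ \cite[II.3.7, II.3.11]{Ko}. On the normalization of $\ell$ the bundle $\cE$ is nef of degree one, hence is $\cO\oplus\cO(1)$. The trivial quotient lifts $\ell$ to a curve contracted by $\pi'$, on which $-K_Y=2H'+H$ has degree one. This curve is a line in a singular conic, so it meets $R$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Let $\cV=\pi'_*\cO_Y(H)=\cW(\nu')$, so that $c_1(\cV)=(\nu'-2\eps)H_{X'}$. We extend $H$ to $P=\P(\cV)$ as the tautological class. Then $Y\sim2H+2\eps H'$ is defined by a quadratic form $q$ on $\cV^\vee$ with values in $\cO_{X'}(2\eps)$.

\begin{lem}\label{lem:linear}
Let $\cG$ be a vector bundle on $X'$, and let $\cO_Y(-H)\subset\pi'^*\cG$ be a subbundle. This inclusion is induced by $\cO_Y(-H)\subset\pi'^*\cV^\vee$ and a map $\alpha:\cV^\vee\to\cG$. If $\alpha$ is injective at no point, then $\eps\in\Z$, and there is a $q$-orthogonal decomposition $\cV^\vee=\cO_{X'}(\eps)\oplus\cF^\vee$ with $q$ nowhere zero on the first summand.
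\end{lem}

\begin{proof}
The first assertion is the equality $H^0(Y,\pi'^*\cG\otimes\cO_Y(H))=H^0(X',\cG\otimes\cV)$. By hypothesis, the kernel of $\alpha$ at a point contains no nonzero $q$-isotropic vector, so it has dimension at most one. If it is never zero, it is a line subbundle $\cL$ on which $q$ vanishes nowhere. Then $\cL^2\cong\cO_{X'}(2\eps)$ and $\cV^\vee=\cL\oplus\cL^\perp$.
\end{proof}

Together with Propositions \ref{prop:P} and \ref{prop:D}, the next statement proves Theorem \ref{thm:main}.

\begin{prop}
A pair of type {\rm (C)} is one of {\rm (C1)--(C7)}.
\end{prop}

\begin{proof}
If $n=2$, then $X=X'=\P^2$ and $\nu=2$. So $\psi:\P^2\to\G(1,2)$ is given by conics, and we have (C1). For $n=3,5$ we follow Proposition \ref{prop:inv}.

\smallskip
\emph{Case $(\nu,\nu')=(\kappa,1)$.} By Lemma \ref{lem:cover}, $\psi$ is a double covering of $X_1=\P^3$ or $Q^5$, with $\psi^*H_{X_1}=H_X$. The indices of $X$ and $X_1$ are $\kappa+1$ and $\kappa+2$, so the branch divisor is cut out by a quadric $q_1$. Hence $X$ is the section $t^2=q_1$ of the cone over $X_1$. This is (C3) or (C4).

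\smallskip
\emph{Case $(\nu,\nu')=(1,\kappa)$.} Here $\eps=0$, and $X'$ is $\P^3$ or $Q^5$ by (F3). The fibers of $\pi$ are embedded in $X'$ as lines, so $T_{Y/X}=\cO_Y(2H'-H)$ is a subbundle of $\pi'^*T_{X'}$. Lemma \ref{lem:linear} gives a map $\alpha:\cV^\vee\to T_{X'}(-2)$.

On $\P^3$ both bundles have rank three and degree $-2$, so $\alpha$ is an isomorphism or is injective at no point. If it is an isomorphism, then $P=\P(\Omega_{\P^3}(2))$ is the universal line over $\G(1,3)$, $H$ is the pull-back of the Pl\"ucker class, and $Y\subset P$ is the base change of $\psi$. Since $Y\sim2H$, the map $\psi$ embeds $X$ as a quadric section. This is (C6).

On $Q^5$ there is a nondegenerate quadratic form on $T_{X'}$, with values in $\cO_{X'}(2)$, which vanishes on the directions of lines. Its pull-back by $\alpha$ is a section of $\cO_P(2H-2H')$ vanishing on $Y\sim2H$, and is therefore zero. So at each point the image of $\alpha$ is totally isotropic in a space of dimension five. Hence $\alpha$ has rank at most two everywhere.

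Outside (C6), Lemma \ref{lem:linear} thus gives $\cV=\cO_{X'}\oplus\cF$ and $q=t^2-q_1$, with $q_1\in H^0(X',S^2\cF)$. So $Y$ is a double covering of $Y_1=\P(\cF)$, and the tautological class $H_1$ pulls back to $H$. As $c_1(\cF)=(i'-2)H_{X'}$, we have $-K_{Y_1}=2H_1+2H'$, which is ample because its pull-back is. The Chern--Wu relation of $\cF$ pulls back to a multiple of (\ref{eq:quad}), so $\cF$ is indecomposable. Thus $(X',\cF)$ satisfies Assumptions \ref{ass}, and it is of type (P) because $K_{Y_1}$ is divisible by two.

By Proposition \ref{prop:P}, $Y_1$ is the universal line of the family (P2) or (P5), with base $X_1=Q^3$ or $K(\Gg_2)$. The class $H_1$ is nef, not ample, and of degree one over $X'$, so it is the pull-back of $H_{X_1}$. Hence $q_1\in H^0(X_1,\cO_{X_1}(2))$, and by projective normality $t^2=q_1$ defines a quadric section $X_0$ of the cone over $X_1$. Now $Y=X_0\times_{X_1}Y_1$ is a $\P^1$-bundle over $X_0$ whose fibers have $H$-degree zero. So $X=X_0$, and $\psi$ is the projection to $X_1$. This is (C2) or (C5).

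\smallskip
\emph{Case $n=5$, $(\nu,\nu')=(2,1)$.} Here $i=i'=3$ and $\eps=-1/2$, and (\ref{eq:deg}) reads $9H_{X'}^5=8H_X^5$. By (F4), $H_X^5=18$ and $H_{X'}^5=16$, so $X=K(\Gg_2)$ and $X'$ is a hyperplane section of $L\G(2,5)$.

Let $\cU$ and $\cS$ be the tautological subbundles, of ranks two and three, on $L\G(1,5)$ and $X'$. We regard $\psi$ as a map to $L\G(1,5)$. There $\cQ$ is dual to $(\cU^\perp/\cU)\otimes\bigwedge^2\cU$, so $\det\cQ=(\bigwedge^2\cU)^{-2}$. Since $\nu=2$, we get $\psi^*\bigwedge^2\cU=\cO_X(-1)$. Thus $\cO_Y(-H)$ is a subbundle of $\pi'^*\bigwedge^2\cS$, and Lemma \ref{lem:linear} gives $\alpha:\cV^\vee\to\bigwedge^2\cS$. As $\eps\notin\Z$, the map $\alpha$ is injective at some point. Both bundles have rank three and degree $-2$, so it is an isomorphism.

Therefore $P$ is the variety of pairs formed by a point of $X'$ and a line of $L\G(2,5)$ through it. On $P$, the linear form defining $X'$ gives a section of
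$$\ker\big(\cQ\to\cO_P(H')\big)=\cO_P(2H-H'),$$
whose zero scheme is the universal line over $\G(1,12)_{X'}$. The section is nonzero, since every line of $L\G(2,5)$ meets $X'$ and not all of them lie in $X'$. It vanishes on $Y\sim2H-H'$, so its zero scheme is $Y$. Hence $\psi:X\to\G(1,12)_{X'}$ becomes an isomorphism after base change to the universal line, and so it is an isomorphism. This is (C7).
\end{proof}

\end{document}
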